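# The averaged null energy condition in semiclassical gravity by characteristic Cauchy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Klein–Gordon field in a Hadamard state, coupled to a four-dimensional globally hyperbolic spacetime by the semiclassical Einstein equation. Under uniform regularity conditions along a complete achronal null geodesic $\gamma$, we prove that the averaged null energy and the tidal curvature along $\gamma$ vanish to infinite order in the ratio of the Planck length to the length scale of the solution. For this field, this establishes to all orders in $\hbar$ the self-consistent achronal averaged null energy condition conjectured by Graham and Olum. We also prove the exact inequality for test fields on backgrounds satisfying the null convergence condition, without assuming that the curvature is small. The proofs use the positivity of the characteristic data of the state on a null hypersurface through $\gamma$.

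## 1. Introduction

Quantum fields violate the pointwise energy conditions on which the global theorems of general relativity rest. Many of these theorems survive under the *averaged null energy condition* (ANEC)
$$\int_\gamma T_{kk}\,d\lambda\ge0$$
along *null lines*, i.e. complete achronal null geodesics $\gamma$, with affine parameter $\lambda$ and tangent $k$. Here $T_{ab}$ is the expectation value of the renormalized stress-energy tensor.

The ANEC is known in Minkowski space [Kl, WY, FLPW, HKT]. For free fields it is also known in two-dimensional spacetimes and, under additional assumptions, on bifurcate Killing horizons [WY]. On general four-dimensional backgrounds it is false [Vi, UO]. Graham and Olum [GO] conjectured that it holds for *self-consistent* solutions of the semiclassical Einstein equation, away from the Planck scale. They showed that this would suffice to exclude wormholes connecting different asymptotic regions and the creation of time machines.

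The closest rigorous or perturbative results known to us are the following. Flanagan and Wald [FW] proved a transversally smeared ANEC to second order in perturbations of Minkowski space. Kontou and Olum [KO] treated a massless, minimally coupled test field on a background satisfying the null convergence condition, to first order in the curvature. In a different direction, Wall [Wa1] derived the ANEC from the generalized second law, taken as an assumption.

In this paper we prove the conjecture for the Klein–Gordon field to all orders in $\hbar$, with no symmetry assumption and no expansion around a given background.

Let $(M,g)$ be globally hyperbolic of dimension $4$, let $P=-\Box_g+m^2+\xi R$, and let $\omega$ be a Hadamard state of the real field $\phi$, not necessarily quasi-free. Near the diagonal its two-point function satisfies
$$\operatorname{Re}\omega_2=\frac1{8\pi^2}\Big(\frac U\sigma+V\log|\sigma|\Big)+w,\qquad V=\sum_{j\le n'}V_j\sigma^j, \tag{1.1}$$
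where $\sigma$ is half the squared geodesic distance and $1/\sigma$ is a principal value. The remainder $w$ is symmetric [Mo] and of class $C^{n'}$. Its derivatives of order $\le n'$ on the diagonal do not depend on $n'$, and we always take $n'$ as large as needed.

We write $[\,\cdot\,]$ for restriction to the diagonal. The tensor $T_{ab}$ is a linear combination of derivatives of $w$ on the diagonal, plus a polynomial $\Theta_{ab}$ of dimension $4$ in $m$, the curvature and its derivatives [HW]. In particular
$$T_{kk}=[\partial_\lambda\partial_{\lambda'}w]+\xi(R_{kk}-\partial_\lambda^2)[w]+\Theta_{kk}. \tag{1.2}$$

Let $\gamma$ be a complete null geodesic and $(u,v,x)$, $x\in\mathbb R^2$, null Fermi coordinates along it [BFW]. Thus $\gamma(u)=(u,0,0)$, and $g=-2\,du\,dv+dx^2$ to first order along $\gamma$. For $u_0\in\mathbb R$ and $\varrho=\langle u_0\rangle=(1+u_0^2)^{1/2}$ we introduce the *box*
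$$B(u_0,\delta)=\{|u-u_0|<\delta\varrho,\ \ \varrho|v|<\delta,\ \ |x|<\delta\},$$
with the *boosted coordinates* $(u/\varrho,\varrho v,x)$.

**Hypothesis 1.1.** There is $\delta_0>0$ such that, uniformly in $u_0\in\mathbb R$:

1. $(u,v,x)$ is a chart on the union of the boxes $B(u_0,\delta_0)$, and in boosted coordinates $g$ and $g^{-1}$ are bounded with all derivatives.
2. For each $n'$, the remainder $w$ is bounded in $C^{n'}(B(u_0,\delta_0)^2)$ in boosted coordinates.
3. For each $\delta>0$ there is $\delta'>0$ such that every causal curve with endpoints in $B(u_0,\delta')$ stays in $B(u_0,\delta)$.

Conditions (1) and (2) require a quantity of boost weight $j$ to be $O(\langle u\rangle^{-j})$. In particular $T_{kk}=O(\langle u\rangle^{-2})$, so the ANEC integral converges absolutely. Quantities of weight $0$, such as the Coulomb part of the curvature, need be neither small nor decaying. Condition (3) is a uniform version of strong causality. For example, the bounds are automatic along a generator of a bifurcate Killing horizon in an invariant Hadamard state.

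### Summary of results

We use as unit the length scale on which Hypothesis 1.1 holds, and we absorb $8\pi G$ into $\hbar$. Then $\hbar$ is, up to a constant, the squared ratio of the Planck length to that scale. We denote by $\mathsf R(u)$ the $2\times2$ tidal matrix in the Jacobi equation $\ddot x=-\mathsf Rx$ along $\gamma$, so that $\operatorname{tr}\mathsf R=R_{kk}$.

**Theorem 1.2.** *Let $(M,g,\omega,\gamma)$ depend on a parameter $\hbar$, ranging over a set which accumulates at $0$, and satisfy Hypothesis 1.1 uniformly in $\hbar$. Let $m,\xi,\Lambda$ be bounded and the coefficients of $\Theta_{ab}$ be $O(|\log\hbar|)$. Assume that*
$$G_{ab}+\Lambda g_{ab}=\hbar\,T_{ab}+O(\hbar^\infty) \tag{1.3}$$
*uniformly on the boxes, with all derivatives in boosted coordinates. If $\gamma$ is achronal, then*
$$\int_\gamma T_{kk}\,du=O(\hbar^\infty),\qquad \sup_{u\in\mathbb R}\,\langle u\rangle^{3/2}|\mathsf R(u)|=O(\hbar^\infty).$$

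On any null line $\int R_{kk}\le0$, so the conjectured inequality can only hold as an equality. This is what the first estimate asserts, to all orders.

The second estimate is the form in which the ANEC enters causality arguments. If the tidal curvature somewhere on $\gamma$ exceeds a fixed power of $\hbar$, then $\gamma$ is not achronal for small $\hbar$. Smooth dependence on $\hbar$ is not assumed, and both exact solutions and solutions to all orders are covered. The theorem does not determine the sign of the $O(\hbar^\infty)$ remainder, and it makes no claim about solutions with structure at the Planck scale.

For test fields we obtain an exact inequality.

**Theorem 1.3.** *Let $(M,g,\omega,\gamma)$ satisfy Hypothesis 1.1, with $\gamma$ achronal. Assume that $\mathrm{Ric}(l,l)\ge0$ for all null vectors $l$ in the boxes. Then $\int_\gamma T_{kk}\,du\ge0$, for all $m$ and $\xi$ and every choice of the renormalization constants.*

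### Fields on null hypersurfaces

In the bulk-to-boundary correspondence of Gérard and Wrochna [GW], see also [KW], the trace of a solution on a null hypersurface is multiplied by the square root of the area element. The symplectic form then becomes independent of the geometry, and it has a distinguished state. In [GW] this is used to construct states. We use it to constrain a given state: the excess of null energy over the distinguished state is, up to small errors, the squared norm of a vector.

Let $C$ be a null hypersurface through $\gamma$. The proof of Theorem 1.2 iterates four steps.

1. If the ANEC holds approximately near $\gamma$, then the shear and expansion of $C$ are small, and so is the null energy.
2. If the null energy is small, then all derivatives of $w$ of positive boost weight are small.
3. By the Einstein equation, the same then holds for the metric.
4. The ANEC holds up to errors which are quadratic in these quantities.

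Each cycle gains a fixed power of $\hbar$.

Step 1 is a quantitative version of Galloway's null splitting argument [Ga]. Step 4 uses Fewster's frequency splitting [F] and transverse smearing as in [WY, FW, FF]. It also uses the counting of boost weights developed for the second law in higher-curvature gravity [Wa2, HKR, DR]. Step 2, which rests on spacelike commutativity, and the iteration itself are to our knowledge new.

### Plan of the paper

In Sect. 2 we construct $C$ and study its causal structure. Sect. 3 concerns boost weights. In Sect. 4 we restrict the field to $C$ and derive the energy identity. Sect. 5 treats states of small null energy. The two theorems are proved in Sect. 6.

## 2. Geometric setup

In this section we construct the null hypersurface $C$. From now on $\gamma$ is achronal and Hypothesis 1.1 holds.

### 2.1. Conventions

It suffices to argue along an arbitrary sequence $\hbar\to0$. We write $A\lesssim B$ if $A\le\hbar^{-o(1)}B$, uniformly in the points considered, and $A\gtrsim-B$ if $-A\lesssim B$. A positive number $r$ is *slow* if $r\lesssim1$ and $r^{-1}\lesssim1$. A function or tensor is *tame* if each of its derivatives in boosted coordinates is $\lesssim1$.

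All affine lengths $L,\ell$ will be bounded by fixed powers of $\hbar^{-1}$, so their logarithms are $\lesssim1$. Transverse radii $r$ will be slow, and we decrease them finitely many times. In particular we may assume that the product of $r$ with finitely many given quantities $\lesssim1$ tends to $0$.

A *mollifier of order $n$ at scale $\varepsilon$* is the $L^1$-preserving rescaling by $\varepsilon$ of a fixed real test function with integral $1$ whose moments of orders $1,\dots,n$ vanish.

**Lemma 2.1.** *Let $D$ be a product of intervals and discs of slow sizes, and $F$ a function on $D$ each of whose derivatives is $\lesssim1$. Let $A\ge\hbar^N$ for some $N$. Assume that for some $i$ we have $|\int F\varphi|\lesssim A\|\varphi\|_{C^i}$ for all test functions $\varphi$ of product form. Then each derivative of $F$ is $\lesssim A$ on $D$.*

**Proof.** Let $\varepsilon=\hbar^\eta$. Convolve $\partial^\alpha F$ with a product mollifier of order $n$, supported in a cone pointing into $D$. This gives $|\partial^\alpha F|\lesssim\varepsilon^{-|\alpha|-i-\dim D}A+\varepsilon^n$. Take $n>N/\eta$, and recall that $\eta>0$ is arbitrary. $\Box$

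### 2.2. Curvature along $\gamma$

We denote by $\chi$ the second fundamental form of a null hypersurface with respect to an affine parameter. It satisfies the Raychaudhuri equation
$$\partial_\lambda\operatorname{tr}\chi+|\chi|^2+R_{kk}=0. \tag{2.1}$$

**Lemma 2.2.** *One has $\int_\gamma R_{kk}\le0$, and equality implies $\mathsf R=0$. If $\int_\gamma R_{kk}\gtrsim-L^{-1}$, then $\langle u\rangle^2|\mathsf R|\lesssim(\langle u\rangle/L)^{1/2}$.*

**Proof.** Since $\gamma$ has no conjugate points, the lightcone with vertex $\gamma(-2t)$ defines a solution of $\dot\chi+\chi^2+\mathsf R=0$ on $[-t,t]$. Let $\psi$ be a cutoff at scale $t$ supported in this interval. Multiplying (2.1) by $\psi^2$ and using $(\operatorname{tr}\chi)^2\le2|\chi|^2$ gives
$$\tfrac12\int\psi^2|\chi|^2\le4\int\dot\psi^2-\int\psi^2R_{kk}.$$
Letting $t\to\infty$ proves the first two claims.

For the third, consider a box of scale $\varrho\le L$. In boosted coordinates $\|\chi\|_{L^2}^2\lesssim\varrho/L$ for large $t$, so Lemma 2.1 applies to $\mathsf R=-\dot\chi-\chi^2$. For $\varrho>L$ the claim follows from Hypothesis 1.1. $\Box$

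We call a length $L$ *flat* if, for some $c>0$, we have $L\ge\hbar^{-c}$ and $\langle u\rangle^2|\mathsf R|\le\hbar^c$ for $|u|\le L$.

### 2.3. Two lightcones

We parametrize null geodesics near $\gamma$ by $u$, and write their covectors as multiples of $dv-p\cdot dx-H\,du$. The null condition determines $H(u,x,v,p)$, and
$$\dot x=-\partial_pH,\qquad \dot p=\partial_xH+p\,\partial_vH,\qquad \dot v=H-p\cdot\partial_pH.$$
Set $Z=(x,\langle u\rangle v,\langle u\rangle p)$. Since $g$ is flat to first order on $\gamma$, the function $\langle u\rangle^2(H+\frac12|p|^2)$ is a quadratic form in $(x,\langle u\rangle v)$, up to $O(|Z|^3)$. Hence
$$\dot x=p+\frac{Q_1}{\langle u\rangle},\qquad \dot p=\frac{c(u)v}{\langle u\rangle}-\mathsf Rx+\frac{Q_2}{\langle u\rangle^2},\qquad \dot v=\frac{Q_3}{\langle u\rangle^2}. \tag{2.2}$$
Here $Q_i=O(|Z|^2)$, and the functions $c(u)$, $Q_i(u,Z)$ are bounded with all derivatives in $\langle u\rangle\partial_u$ and $\partial_Z$.

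We normalize affine parameters by $\lambda=0$ and $du/d\lambda=1$ at $u=0$. The $u$-derivative of $\log(du/d\lambda)$ is $\langle u\rangle^{-1}Q_0$, with $Q_0=O(|Z|)$ of the same type.

**Lemma 2.3.** *Let $L$ be flat. There are a slow $r$ and functions $f^\pm(u,x)$, defined for $|x|\le r$ and $-1\le\pm u\le L/2$, with the following properties. The functions $\langle u\rangle f^\pm$ are tame and vanish to second order at $x=0$. The graph $C^\pm=\{v=f^\pm\}$ is part of the lightcone with vertex $\gamma(\pm L)$. Finally,*
$$\tau:=(f^--f^+)|_{u=0}\ge0.$$

**Proof.** We solve (2.2) on $[-1,L]$ with $x(0)=y$, $x(L)=0$, $v(L)=0$, in the norm $\sup|Z|$. The right-hand sides are measured with the weights $\langle u\rangle,\langle u\rangle^2,\langle u\rangle^2$.

Without the terms $\mathsf Rx$ and $Q_i$ the system is triangular. Integrating successively for $v$, $p$, $x$ shows that its solution operator has norm $O(\log L)$. The term $\mathsf Rx$ has norm $O(\hbar^c)$. The implicit function theorem therefore gives a solution for $y$ in a slow disc, with all $y$-derivatives $\lesssim1$.

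At $y=0$ we have $\partial_yx=(1-u/L)\mathbf 1+o(1)$, so the geodesics form a graph for $u\le L/2$. The construction of $C^-$ is symmetric.

If $f^+>f^-$ at $(0,x)$, follow the timelike field $-\partial_u-\partial_v$ from the corresponding point of $C^+$ until it meets $C^-$. This point of $C^+$ then lies in $I^+(\gamma)\cap J^-(\gamma)$, which contradicts achronality. $\Box$

We label the generators of $C^\pm$ by $y=x(0)$. Consider the broken geodesic which follows the generator $y$ of $C^-$ for $-L/2\le u\le0$, and that of $C^+$ for $0\le u\le L/2$. Along it we set
$$I(y)=\int|\chi|^2d\lambda,\qquad \mathcal R(y)=\int R_{kk}\,d\lambda.$$
Both functions have all derivatives $\lesssim1$.

**Lemma 2.4.** *Let $\ell\le L$ and assume that $\mathcal R\gtrsim-\ell^{-1}$ on a slow disc centered at $0$. Then on a smaller slow disc $I$, $|\mathcal R|$ and each derivative of $\tau$ are $\lesssim\ell^{-1}$.*

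**Proof.** At $u=0$, the expansion of a null graph $\{v=f\}$ is a quasilinear elliptic expression in $f(0,\cdot)$. Its principal part at $x=0$, $f=\nabla f=0$ is the Laplacian. Therefore $\operatorname{tr}\chi^--\operatorname{tr}\chi^+=\mathcal L\tau$ at $u=0$, where $\mathcal L$ is a linear elliptic operator with tame coefficients.

Since $|\chi^\pm|\lesssim L^{-1}$ at $u=\pm L/2$, integration of (2.1) gives
$$|\mathcal L\tau+I+\mathcal R|\lesssim L^{-1}. \tag{2.3}$$
Let $D$ be a disc centered at $0$, of radius at most a small slow $r$. After rescaling, $\mathcal L$ is close to the Laplacian on $D$. Its Green function $G$ and Poisson kernel $\Pi$ are thus positive and comparable to those of the Laplacian [HS]. Now
$$0=\tau(0)=\int_{\partial D}\Pi\,\tau-\int_DG\,\mathcal L\tau,$$
so (2.3) and the assumption give $\int_{\partial D}\Pi\tau+\int_DG\,I\lesssim\ell^{-1}$.

Both $\tau$ and $I$ are nonnegative. Varying the radius, we see that their $L^1$ norms on the disc of radius $r/2$ are $\lesssim\ell^{-1}$. Lemma 2.1 gives the bounds on $\tau$ and $I$, and (2.3) the bound on $\mathcal R$. $\Box$

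### 2.4. A null hypersurface through $\gamma$

Below, $\psi_0(\lambda)$ is a fixed cutoff rescaled to length $\ell$. It is supported in $|\lambda|<\ell$ and equals $1$ for $|\lambda|\le\ell/2$.

**Proposition 2.5.** *Under the assumptions of Lemma 2.4, let $\ell\ge\hbar^{-c}$ for some $c>0$. After dividing $\ell$ by a slow number, $C^+$ continues to a null hypersurface $C$ with the following properties.*

1. *There are tame coordinates $(\lambda,\nu,y)$, with tame inverse, on $\{|\lambda|\le\ell,\ \langle\lambda\rangle|\nu|\le r,\ |y|\le r\}$, in which $C=\{\nu=0\}$, $\gamma=\{\nu=0,y=0\}$ and*
$$g=-2\,d\lambda\,d\nu+\nu^2\alpha\,d\lambda^2+2\nu\beta_A\,d\lambda\,dy^A+\mu_{AB}\,dy^Ady^B, \tag{2.4}$$
*with $\alpha,\beta,\mu,\mu^{-1}$ tame.*
2. *On each generator of $C$ one has $\int|\chi|^2d\lambda\lesssim\ell^{-1}$.*
3. *If (1.3) holds, then on the generator $y$ one has $\big|\hbar\int\psi_0^2T_{kk}\,d\lambda-\mathcal R(y)\big|\lesssim\hbar/\ell$.*

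**Proof.** At $u=0$ the generators $y$ of $C^+$ and $C^-$ differ by $(\delta x,\delta v,\delta p)=(0,-\tau,-\nabla\tau)$. We solve (2.2) for this difference on $[-\ell/K,0]$, in the norm
$$\sup\big(|\delta x|/\langle u\rangle+|\delta v|+|\delta p|\big).$$
The triangular part again has a solution operator of norm $O(\log\ell)$. The other terms have Lipschitz constant $\lesssim\hbar^c+\sup|Z|+\sup|\delta Z|$.

For $r$ small and $K$ large, both slow, the contraction principle gives a solution of norm $\lesssim\ell^{-1}$. Its $y$-derivatives solve the linearized equation with sources that contain a factor of the difference or of its lower derivatives. They therefore obey the same bound. Thus
$$|\partial_y^\alpha\delta Z|+|\partial_y^\alpha\,\delta\log(du/d\lambda)|\lesssim\langle u\rangle/\ell, \tag{2.5}$$
and the continued generators form a tame graph $C$.

Let $\nu$ be the affine parameter along the null geodesics transverse to $C$ and orthogonal to its cuts $\{\lambda=\mathrm{const}\}$, normalized by $g(\partial_\lambda,\partial_\nu)=-1$. This gives the Gaussian null form (2.4), see e.g. [HKR]. The construction takes place within single boxes, so the coordinates are tame.

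By (2.5), the second fundamental forms of $C$ and $C^-$ differ by $\lesssim\ell^{-1}$ for $u\le 0$. Together with Lemma 2.4 this gives (2).

For (3), we have $R_{kk}=\hbar T_{kk}+O(\hbar^\infty)\langle u\rangle^{-2}$ with $T$ tame. Replacing the generator of $C^-$ by that of $C$ changes $\int R_{kk}$ by $\lesssim\hbar\int_0^\ell\langle u\rangle^{-1}\ell^{-1}du\lesssim\hbar/\ell$. The region $|\lambda|\ge\ell/2$ also contributes $\lesssim\hbar/\ell$. $\Box$

### 2.5. Causal structure

The next lemma concerns all causal curves in $M$, including those which leave the chart.

**Lemma 2.6.** *After decreasing $r$ and dividing $\ell$ by a slow number, the following holds for $1\le\ell_1\le\ell$. Let $p\in C$ and $q$ be points with $|\lambda|\le\ell_1$, $|y|\le r/2$, and let $|\nu(q)|\le r^3/\ell_1$. If a causal curve joins $p$ and $q$, then*
$$|y(p)-y(q)|^2\lesssim\ell_1|\nu(q)|.$$
*If also $q\in C$, the curve is a generator. In particular this part of $C$ is achronal.*

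**Proof.** By (2.4) there is a slow $A\ge1$ with the following two properties. Future directed causal curves satisfy
$$\dot\lambda\ge0,\qquad \dot\lambda\dot\nu\ge A^{-1}|\dot y|^2-A\nu^2\dot\lambda^2, \tag{2.6}$$
with $\dot\nu\ge0$ where $\dot\lambda=0$. Vectors with $\dot\lambda\dot\nu>A|\dot y|^2+A\nu^2\dot\lambda^2$ are timelike.

Take $r\le(100A)^{-1}$, and set $L_1=200A^2\ell_1$, $\vartheta=4Ar^2/L_1$ and
$$D=\{|\lambda|\le2\ell_1,\ |\nu|\le\vartheta,\ |y|\le r\}.$$
Then $|\nu(q)|\le\vartheta/2$. The coordinate segments from $\gamma(-L_1)$ to the top face $\{\nu=\vartheta\}$ of $D$ are timelike, so this face lies in $I^+(\gamma)$. Likewise the bottom face lies in $I^-(\gamma)$.

Along a future directed causal curve in $D$, (2.6) and the Cauchy–Schwarz inequality give $\Delta\nu\ge-\vartheta/4$ and $|\Delta y|^2\le9A\ell_1\vartheta<r^2/4$. Suppose that the curve joining $p$ and $q$ leaves $D$, and orient it to the future. Its first exit is then through the top face or through $\{\lambda=2\ell_1\}$. Its last entry is through the bottom face or through $\{\lambda=-2\ell_1\}$.

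An exit through the top together with an entry through the bottom contradicts the achronality of $\gamma$. In the other cases, we shorten the curve or prolong it along the generator through $p$. We obtain a causal curve which meets $\{|\lambda|=2\ell_1\}$ and whose endpoints lie in $D$ at the same value $\lambda_0\in[-\ell_1,\ell_1]$. These endpoints belong to $B(\lambda_0,\delta')$ with $\delta'\to0$, while the curve leaves a box of fixed size. This contradicts Hypothesis 1.1(3).

So the curve stays in $D$. Since $\nu(p)=0$, (2.6) and Gronwall's inequality show that $\nu$ does not change sign and that $\int|\dot y|^2/\dot\lambda\lesssim|\nu(q)|$. Both claims follow. $\Box$

We halve $r$ once more, so that the lemma applies to all of $C$. From now on, boosted coordinates at $\lambda_0$ are $(\lambda/\varrho,\varrho\nu,y)$, with $\varrho=\langle\lambda_0\rangle$.

## 3. Boost weights

In this section we organize the local quantities on $C$ according to their behavior under boosts.

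### 3.1. Jets

A *geometric jet* is a derivative of $\alpha$, $\beta$ or $\mu$, restricted to $C$. A *state jet* is a derivative of $w$, restricted to the diagonal of $C\times C$. The *weight* of a jet is the number of $\lambda$-derivatives minus the number of $\nu$-derivatives. The *dimension* of a geometric jet is the number of derivatives plus $0$, $1$, $2$ for $\mu$, $\beta$, $\alpha$ respectively. The mass has weight $0$ and dimension $1$.

A *local expression* is a polynomial in $m$ and the geometric jets, with coefficients smooth in $\mu$. The form (2.4) is preserved by boosts $(\lambda,\nu)\mapsto(t\lambda,\nu/t)$ and by dilations. Hence the components of the curvature and of $\Theta$, and the Taylor coefficients of $\sigma,U,V_j$ on the diagonal, are local expressions homogeneous in weight and dimension. A lower index $\lambda$ has weight $1$ and a lower index $\nu$ has weight $-1$.

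By tameness, a jet of weight $j$ is $\lesssim\langle\lambda\rangle^{-j}$. Let $\mathfrak g,\mathfrak s\ge\ell^{-1/2}$. We say that *the geometry has size $\mathfrak g$* if each geometric jet of weight $j\ge1$ is
$$\lesssim\mathfrak g\,\langle\lambda\rangle^{1/2-j},$$
for $|\lambda|\le\ell$ and $y$ in a slow disc centered at $0$. We say that *the state has size $\mathfrak s$* if the same holds for state jets, with $\mathfrak s$ in place of $\mathfrak g$.

Both always have size $1$. A monomial of positive weight contains a jet of positive weight, so it obeys the corresponding bound.

**Lemma 3.1.** *Let the geometry have size $\mathfrak g$, and let $\mathcal M$ be a local expression of weight $2$, whose factors may be evaluated on different generators at the same $\lambda$. Then $|\int\psi_0^2\mathcal M\,d\lambda|\lesssim\mathfrak g^2$.*

**Proof.** A monomial with two factors of positive weight is $\lesssim\mathfrak g^2\langle\lambda\rangle^{-1}$, and its integral is $\lesssim\mathfrak g^2$.

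Any other monomial has the form $Y\,\partial_\lambda^{j-1}J$, with $j\ge2$, $J$ a jet of weight $1$ and $Y$ of weight $2-j$. Integrate by parts $j-1$ times. Terms with a derivative on $\psi_0$ are $\lesssim\ell^{-1}\le\mathfrak g^2$. The remaining term is $\pm\psi_0^2J\,\partial_\lambda^{j-1}Y$. Since $\partial_\lambda^{j-1}Y$ has weight $1$, each of its monomials contains a second factor of positive weight. $\Box$

### 3.2. The Einstein equation

Since $\partial_\lambda\mu=2\chi$, Prop. 2.5(2) and Lemma 2.1, applied in each box, give
$$|\partial_\lambda^j\partial_y^\alpha\mu|\lesssim\ell^{-1/2}\langle\lambda\rangle^{1/2-j}\quad\text{on }C,\qquad j\ge1. \tag{3.1}$$

**Proposition 3.2.** *Assume (1.3). If the geometry has size $\mathfrak g$ and the state has size $\mathfrak s$, then the geometry has size $\ell^{-1/2}+\hbar(\mathfrak g+\mathfrak s)$.*

**Proof.** Define the *grade* as dimension minus weight; $\partial_\lambda$ does not change it. The jets $\mu_b=\partial_\nu^b\mu$, $\beta_b=\partial_\nu^b\beta$, $\alpha_b=\partial_\nu^b\alpha$ have grades $2b$, $2b+1$, $2b+2$. By Lemma 2.1 it suffices to bound their $\lambda$-derivatives of positive weight. We use induction on the grade. Grade $0$ is (3.1).

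On $C$ we have
$$\begin{aligned}
\partial_\nu^bR_{\lambda A}&=\tfrac{b+1}2\,\partial_\lambda(\beta_b)_A+\cdots,\\
\partial_\nu^bR_{AB}&=\partial_\lambda(\mu_{b+1})_{AB}+\cdots,\\
\partial_\nu^bR_{\lambda\nu}&=-\tfrac{(b+1)(b+2)}2\,\alpha_b-\tfrac12\,\mu^{AB}\partial_\lambda(\mu_{b+1})_{AB}+\cdots.
\end{aligned} \tag{3.2}$$
The displayed terms come from the Ricci tensor linearized at $-2\,d\lambda\,d\nu+\mu$, with $\mu$ constant, for perturbations depending only on $(\lambda,\nu)$. By homogeneity in the grade, each omitted monomial either contains a factor $\partial_\lambda^j\mu$ with $j\ge1$, or is built from jets of lower grade and their $y$-derivatives.

Apply to (3.2) enough $\lambda$-derivatives to make the weight positive. The omitted terms then satisfy the claimed bound, by (3.1) and the induction hypothesis.

On the left we use
$$R_{ab}=\Lambda g_{ab}+\hbar\big(T_{ab}-\tfrac12g_{ab}\operatorname{tr}T\big)+O(\hbar^\infty).$$
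The term $\Lambda g_{ab}$ involves only lower grades. A derivative of $T_{ab}$ of positive weight is a sum of monomials, each containing a geometric or state jet of positive weight. This term therefore has size $\hbar(\mathfrak g+\mathfrak s)$.

The three lines of (3.2) now bound in turn all $\lambda$-derivatives of $\beta_b$, $\mu_{b+1}$ and $\alpha_b$ of positive weight. $\Box$

## 4. Klein–Gordon fields on $C$

In this section we restrict the field to $C$ and compare its state with the distinguished boundary state. We denote by $\Omega$ the GNS vector of $\omega$. We use the standard fact that $h\mapsto\phi(h)\Omega$ is continuous on $L^2_{\rm comp}(M)$ for a Hadamard state [Ge].

### 4.1. Bulk-to-boundary correspondence

Let $a=(\det\mu)^{1/4}$, so that the volume element is $a^2d\lambda\,d\nu\,dy$. Fix $y_0$ with $|y_0|\le r/2$. Let $\kappa(y)$ be a mollifier of order $n$ centered at $y_0$, at scale $\varepsilon=\hbar^\eta$ with $\eta>0$. Let $\delta_\zeta(\nu)$ be an approximate identity.

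For $f\in C_0^\infty(-\ell,\ell)$ we set
$$X(f)\Omega=-\lim_{\zeta\to0}\int f'(\lambda)\,\delta_\zeta(\nu)\,\kappa(y)\,a\,\phi\,\Omega\ d\lambda\,d\nu\,dy,\qquad W(f_1,f_2)=\big(X(\bar f_1)\Omega\,\big|\,X(f_2)\Omega\big).$$
Formally, $X(\lambda)=\partial_\lambda\int\kappa\,a\,\phi\,dy$ on $C$. The distinguished boundary state has the two-point function
$$W_0(\lambda,\lambda')=-\frac{\|\kappa\|_2^2}{4\pi(\lambda-\lambda'-i0)^2}=\frac{\|\kappa\|_2^2}{4\pi}\int_0^\infty s\,e^{-is(\lambda-\lambda')}ds.$$
The sign of $i0$ depends on the convention for the commutator and plays no role below.

**Proposition 4.1.** *The limit exists, and $\mathcal W=W-W_0$ is a real symmetric distribution. For $|\lambda-\lambda'|/\langle\lambda\rangle$ less than a slow number,*
$$\mathcal W=\partial_\lambda\partial_{\lambda'}\Big(e+\iint\kappa\kappa'aa'\,w\,dy\,dy'\Big). \tag{4.1}$$
*Here primes denote evaluation at the second point, all points lie on $C$, and $e$ is the smooth function*
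$$e(\lambda,\lambda')=\lim_{t\downarrow0}\Big(\frac1{8\pi^2}\iint\kappa\kappa'aa'\Big(\frac U{\sigma+t}+V\log(\sigma+t)\Big)dy\,dy'+\frac{\|\kappa\|_2^2}{4\pi}\log t\Big).$$

**Proof.** *Existence.* The smearing function is $j_\zeta=-f'\delta_\zeta\kappa/a$. Let $F=f\kappa/a$, cut off smoothly in $\nu$ away from $\nu=0$. Let $\theta_\zeta$ be the primitive of $\delta_\zeta$. By (2.4),
$$P(\theta_\zeta F)=\theta_\zeta PF-2j_\zeta+O(|\nu\delta_\zeta|+|\nu^2\delta_\zeta'|).$$
Hence $j_\zeta=-\frac12P(\theta_\zeta F)+h_\zeta$, where $h_\zeta\to h=\frac12\mathbf 1_{\nu>0}PF$ in $L^2$. So $X(f)\Omega=\phi(h)\Omega$.

*Commutator.* Let $E_\pm:L^2_{\rm comp}\to H^1_{\rm loc}$ be the retarded and advanced Green operators. Points with $\nu>0$ lie in $I^+(C)$, and $C$ is achronal by Lemma 2.6. Thus $E_+h=0$ on $C$. Writing $h=\frac12PF-\frac12\mathbf 1_{\nu<0}PF$, we obtain in the same way $E_-h=\frac12F$ on $C$. Therefore
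$$\lim_{\zeta\to0}\,\langle j_{1,\zeta},(E_+-E_-)j_{2,\zeta}\rangle=\tfrac12\|\kappa\|_2^2\int f_1'f_2\,d\lambda.$$
So $W$ and $W_0$ have the same antisymmetric part.

*Symmetric part.* Let $z=y'-y$. If $\nu=\nu'=0$ and $z=0$, the two points lie on a generator. Then $\sigma=0$, $\partial_z\sigma=0$ and $\partial_{\nu'}\sigma=-\partial_\nu\sigma=\lambda-\lambda'$. For $\lambda'$ close to $\lambda$ the Hessian $S=\partial_z^2\sigma$ is positive definite.

Differentiating these identities along the set where they hold gives
$$\partial_\lambda\partial_{\lambda'}\sigma=\partial_\lambda\partial_{y'}\sigma=\partial_y\partial_{\lambda'}\sigma=0,\qquad \partial_\lambda\partial_{\nu'}\sigma=\partial_\nu\partial_{\lambda'}\sigma=1,\qquad \partial_y\partial_{y'}\sigma=-S.$$
Since $U^2$ is the van Vleck determinant, it follows that
$$aa'U=(\det S)^{1/2}\qquad\text{at these points}. \tag{4.2}$$

For small $\nu,\nu'$, let $\sigma_*$ be the minimum of $\sigma$ in $z$. It vanishes for $\lambda=\lambda'$, because the $\nu$-lines are null geodesics orthogonal to the cuts. Hence
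$$\sigma_*=-(\lambda-\lambda')(\nu-\nu'+q),\qquad q=O(\nu^2+\nu'^2).$$

We multiply the singular part of (1.1) by $\kappa\kappa'aa'$ and integrate in $z$. To do so we use the Morse lemma and polar coordinates. We regularize with the local time function $\lambda+\nu$, which does not depend on $z$, and remove the regularization by dominated convergence. The result is
$$b\log|\sigma_*|+\tilde e,$$
with $b,\tilde e$ smooth in $(\lambda,\nu,\lambda',\nu',y)$. By (4.2), $b=-\kappa(y)^2/4\pi$ at $\nu=\nu'=0$. Moreover $\int\tilde e\,dy=e$ there.

Now average against $\delta_\zeta(\nu)\delta_\zeta(\nu')$. The term $b\log|\nu-\nu'+q|$ gives a quantity independent of $\lambda,\lambda'$, plus $o(1)$. The former is annihilated by $f_1'\otimes f_2'$. The term $b\log|\lambda-\lambda'|$ gives $\operatorname{Re}W_0$. This proves (4.1). $\Box$

### 4.2. The energy identity

We set $\psi(\lambda)=\psi_0(\lambda)/a(\lambda,0,y_0)$ and
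$$\mathcal Q(y_0)=\frac1\pi\int_0^\infty\|X(\psi e^{is\lambda})\Omega\|^2ds\ \ge0.$$

**Proposition 4.2.** *If the geometry has size $\mathfrak g$ and the state has size $\mathfrak s$, then*
$$\Big|\mathcal Q(y_0)-\int\psi_0^2\,T_{kk}(\lambda,0,y_0)\,d\lambda\Big|\lesssim\varepsilon^{-2}\mathfrak g^2+\mathfrak g\,\mathfrak s+\varepsilon^{n-2}.$$

**Proof.** Since $\mathcal W$ is symmetric, its contribution to the integrand of $\mathcal Q$ is even in $s$. Insert a smooth even cutoff in $s$ and remove it, using that $\mathcal W$ is continuous near the diagonal. The contribution of $W_0$ is computed by Plancherel's formula. We obtain
$$\mathcal Q(y_0)=\int\psi^2\,\mathcal W(\lambda,\lambda)\,d\lambda+\frac{\|\kappa\|_2^2}{8\pi}\int\psi'^2d\lambda. \tag{4.3}$$
The last term is $\lesssim\varepsilon^{-2}\mathfrak g^2$.

Consider the term of (4.1) containing $w$. By the moment conditions we may evaluate it at $y=y'=y_0$, with an error $\lesssim\varepsilon^n\langle\lambda\rangle^{-2}$. Its contribution to (4.3) is then
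$$\int\psi_0^2\Big([\partial_\lambda\partial_{\lambda'}w]+\frac{\partial_\lambda a}a\,\partial_\lambda[w]+\Big(\frac{\partial_\lambda a}a\Big)^2[w]\Big)d\lambda.$$
The last two terms are $\lesssim\mathfrak g\mathfrak s+\mathfrak g^2$.

The terms of (1.2) other than $[\partial_\lambda\partial_{\lambda'}w]$ obey the same bound. For $\partial_\lambda^2[w]$ we integrate by parts twice. For $R_{kk}[w]$ we use (2.1) and integrate by parts once. For $\Theta_{kk}$ we use Lemma 3.1.

It remains to treat $\partial_\lambda\partial_{\lambda'}e$. Expand $\sigma,U,V,a'$ in $z$ by Taylor's formula. The singular integrand becomes a finite sum of terms $z^\alpha(z\cdot Sz)^{-i}$ and $z^\alpha\log(z\cdot Sz)$, with Taylor coefficients as factors, plus a remainder $O(|z|^n)$. This expansion may be differentiated in $\lambda,\lambda'$.

Only the leading term $2(\det S)^{1/2}(z\cdot Sz)^{-1}$ needs the subtraction of $\log t$. Its finite part against $\kappa(y+z)$ is a smooth function of $S$, each of whose derivatives is $\lesssim\varepsilon^{-2}$.

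Since $S=\mu$ at $\lambda=\lambda'$, we obtain
$$\partial_\lambda\partial_{\lambda'}e\,\big|_{\lambda=\lambda'}=\sum_i\int\kappa(y)\,\mathcal M_i(\lambda,y)\,\Psi_i(\mu(\lambda,y),y)\,dy+\mathcal E,\qquad|\mathcal E|\lesssim\varepsilon^{n-2}\langle\lambda\rangle^{-2}. \tag{4.4}$$
Here the $\mathcal M_i$ are finitely many monomials of weight $2$ and dimension $d_i\ge2$. The function $\Psi_i$ is the integral against $\kappa(y+z)$ of a function of $z$ of degree $d_i-4$, possibly with a logarithm. So $\Psi_i$ and each of its $\mu$-derivatives are $\lesssim\varepsilon^{d_i-4}$.

We apply Lemma 3.1 for each fixed $y$. Since $\|\kappa\|_1=O(1)$, the sum in (4.4) contributes $\lesssim\varepsilon^{-2}\mathfrak g^2$ to (4.3). $\Box$

## 5. States with small null energy

In this section we show that $\mathcal Q$ controls all state jets of positive weight, including those which contain derivatives transverse to $C$.

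**Proposition 5.1.** *Let the geometry have size $\mathfrak g$. Assume that for each $\eta>0$ and all large $n$ one has $\mathcal Q(y_0)\lesssim\varepsilon^{-2}\mathfrak q^2$, for $y_0$ in a fixed slow disc centered at $0$. Then the state has size $\mathfrak g+\mathfrak q$.*

**Proof.** Fix a bound $n_0$ on the total number of $\nu$- and $y$-derivatives in the jets to be estimated. We denote by $c_0$ constants which depend only on $n_0$. It suffices to prove the estimate with a loss $\varepsilon^{-c_0}$, since $\eta$ is arbitrary. Given $\eta$, we choose integers $K$ and $n$ so large that all errors of the form $\varepsilon^{cK-c_0}$ or $\varepsilon^{cn-c_0}$, with $c>0$ an absolute constant, are smaller than $\ell^{-1}$.

In Steps 1–3 we work near a point $\lambda_0$, in boosted coordinates, and set
$$\mathfrak r=\varrho^{1/2}(\mathfrak g+\mathfrak q),\qquad\varrho=\langle\lambda_0\rangle.$$
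In these coordinates, geometric jets of positive weight are $\lesssim\mathfrak r$, and $\mathcal Q\lesssim\varepsilon^{-2}\mathfrak r^2$. We must show that state jets of positive weight are $\lesssim\varepsilon^{-c_0}\mathfrak r$. This follows from tameness if $\varrho\ge\ell/4$, so we assume $\varrho<\ell/4$.

*Step 1: correlations at spacelike separation.* Let $J$ be a small slow interval around the base point, let $F_0,F_1\in C_0^\infty(J)$ be real, and set $F=\partial_\lambda^KF_0$. Split $F=F_++F_-$ into its parts with frequencies $e^{\pm is\lambda}$, $s>0$, so that $F_-=\overline{F_+}$. By the Cauchy–Schwarz inequality,
$$\|X(\psi F_+)\Omega\|\lesssim\|F\|_2\,\mathcal Q^{1/2}\lesssim\varepsilon^{-1}\mathfrak r\,\|F\|_2. \tag{5.1}$$

Let $\varepsilon_1=\varepsilon^{1/8}$ and $\varepsilon_1\le|y_1-y_0|\le2\varepsilon_1$. Let $B$ be the field smeared with the product of three factors: $F_1(\lambda)$, the $b$-th derivative of a mollifier in $\nu$, and a mollifier in $y$ centered at $y_1$. Here $b\le n_0$, and both mollifiers have order $n$ and scale $\varepsilon$. By (1.1), $\|B\Omega\|\lesssim\varepsilon^{-c_0}\|F_1\|_{C^2}$.

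Cut $F_\pm$ smoothly at distance $\varepsilon^{-1/2}$ from $J$. The near part of $X(\psi F_\pm)$ commutes with $B$. Indeed, Lemma 2.6 shows that causal contact would force $\varepsilon_1^2\lesssim\varepsilon^{-1/2}\cdot\varepsilon$, which is false.

On the far part, $\partial_\lambda^iF_\pm=O(|\lambda|^{-K-1-i})\|F_0\|_1$. By (4.1) and (4.4), the vector $X(f)\Omega$, for $f$ supported in one box, has norm $\lesssim\varepsilon^{-1}$ times the $C^1$ norm of $f$ in the boosted coordinates of that box. Summing over dyadic boxes, the far part applied to $\Omega$ has norm $\lesssim\varepsilon^{K/2-1}\|F_0\|_1$.

Now $\omega(X(\psi F_-)B)=(X(\psi F_+)\Omega|B\Omega)$. Up to the far parts, we also have $\omega(X(\psi F_+)B)=(B\Omega|X(\psi F_+)\Omega)$. So (5.1) applies to both terms:
$$|\omega(X(\psi F)B)|\lesssim\varepsilon^{-c_0}\,\mathfrak r\,\|F_0\|_{C^K}\|F_1\|_{C^2}. \tag{5.2}$$

*Step 2: jets with many tangential derivatives on one argument.* On the supports involved in (5.2), $\sigma$ is comparable to $\varepsilon_1^2$ up to slow factors. Moreover *every* derivative of $\sigma$ in $(\lambda,\lambda')$ is $\lesssim\varepsilon_1^2$, because $\sigma$ and $\partial_z\sigma$ vanish for $\nu=\nu'=0$, $z=0$.

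It follows from (1.1) that all $(\lambda,\lambda')$-derivatives of
$$G(\lambda,\lambda')=a^{-1}\partial_\lambda\big(a\,\partial_{\nu'}^b\omega_2\big)(\lambda,0,y_0;\lambda',0,y_1)$$
are $\lesssim\varepsilon^{-c_0}$, with $c_0$ independent of their order. By the moment conditions, the left side of (5.2) equals $|\iint F(\lambda)F_1(\lambda')G|$, up to an error of order $\varepsilon^{-c_0}(\varepsilon/\varepsilon_1^2)^n$.

Lemma 2.1, applied to $\varepsilon^{c_0}\partial_\lambda^KG$, shows that all derivatives of $\partial_\lambda^KG$ are $\lesssim\varepsilon^{-c_0}\mathfrak r$. The terms containing $\partial_\lambda a$ satisfy this bound separately. Thus
$$|\partial_\lambda^i\partial_{\lambda'}^{i'}\partial_{\nu'}^b\omega_2|\lesssim\varepsilon^{-c_0}\mathfrak r,\qquad i\ge K+1, \tag{5.3}$$
at these points.

Put $\lambda=\lambda'$ and expand the same derivative of the singular part of (1.1) in $z=y_1-y_0$, to order $n$. The terms have degree at least $-2-2b$. Their coefficients are local expressions of weight $i+i'-b\ge1$, hence are $\lesssim\mathfrak r$. So (5.3) also holds for $w$, on the annulus $\varepsilon_1\le|z|\le2\varepsilon_1$.

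Now replace this derivative of $w$ by its Taylor polynomial of degree $n$ in $(y_0,y_1)$ at a point of the diagonal. By the equivalence of norms on polynomials, its coefficients of order $\le n_0$ are $\lesssim\varepsilon^{-c_0}\mathfrak r$. We have thus estimated all jets whose first argument carries no $\nu$-derivative and at least $K+1$ derivatives in $\lambda$. We use this result with $3n_0$ in place of $n_0$.

*Step 3: jets of large weight.* Consider a jet of weight at least $2K+2$. By symmetry of $w$, we may assume that its first argument carries $\partial_\lambda^i\partial_\nu^b$ with $i-b\ge K+1$.

Since $P\omega_2=0$, the jets of $Pw$ are local expressions of the corresponding weight. By (2.4),
$$P=2\partial_\lambda\partial_\nu+2\frac{\partial_\lambda a}a\,\partial_\nu+P',$$
where in $P'$ each $\partial_\nu$ is accompanied by a factor $\nu$. For $b\ge1$, apply $\partial_\lambda^{i-1}\partial_\nu^{b-1}$ and the remaining derivatives of the jet to $Pw$. This expresses the jet as a sum of two kinds of terms.

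Terms of the first kind contain a geometric jet of positive weight, and are $\lesssim\mathfrak r$. Terms of the second kind contain a state jet whose first argument carries fewer than $b$ derivatives in $\nu$, at most two more derivatives in $y$, and still has weight at least $K+1$. Induction on $b$ reduces these to Step 2.

*Step 4: descent in the weight.* We return to the original coordinates. Let $Y$ be a state jet of weight $j\ge1$. Its derivative along a generator is a sum of two state jets of weight $j+1$, with the same $\nu$- and $y$-derivatives.

Suppose that these are $\lesssim\varepsilon^{-c_0}(\mathfrak g+\mathfrak q)\langle\lambda\rangle^{-1/2-j}$. Integrating from the nearer endpoint $\lambda=\pm\ell$, where $|Y|\lesssim\ell^{-j}$, gives
$$|Y|\lesssim\ell^{-j}+\varepsilon^{-c_0}(\mathfrak g+\mathfrak q)\langle\lambda\rangle^{1/2-j}.$$
Since $\mathfrak g\ge\ell^{-1/2}$, the first term is absorbed in the second. A descending induction from $j=2K+2$ completes the proof. $\Box$

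## 6. Proofs of the main results

### 6.1. Self-consistent solutions

The following proposition carries out one cycle of the iteration.

**Proposition 6.1.** *Assume (1.3). Let $L$ be flat and $\hbar^{-c}\le\ell\le L$ for some $c>0$. If $\mathcal R\gtrsim-\ell^{-1}$ on a slow disc centered at $0$, then $\mathcal R\gtrsim-\hbar^{1/2}\ell^{-1}$ on a smaller slow disc.*

**Proof.** Construct $C$ as in Prop. 2.5 and set $\mathfrak m_*=(\hbar\ell)^{-1/2}$. By Lemma 2.4 and Prop. 2.5(3),
$$\Big|\int\psi_0^2T_{kk}\,d\lambda\Big|\lesssim\mathfrak m_*^2. \tag{6.1}$$

Suppose that for some $\mathfrak m\ge\mathfrak m_*$ the geometry has size $\hbar^{1/2}\mathfrak m$ and the state has size $\mathfrak m$. This is true for $\mathfrak m=\hbar^{-1/2}$.

By Prop. 3.2, the geometry then has size $\hbar^{1/2}(\mathfrak m_*+\hbar^{1/2}\mathfrak m)$. By (6.1) and Prop. 4.2, for large $n$,
$$\mathcal Q\lesssim\varepsilon^{-2}\big(\mathfrak m_*^2+\hbar^{1/2}\mathfrak m^2\big).$$
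So by Prop. 5.1 the state has size $\mathfrak m_*+\hbar^{1/4}\mathfrak m$.

We may therefore replace $\mathfrak m$ by $\mathfrak m_*+\hbar^{1/4}\mathfrak m$. After finitely many steps the geometry has size $\ell^{-1/2}$ and the state has size $(\hbar\ell)^{-1/2}$.

Apply Prop. 4.2 once more, with $\varepsilon=\hbar^{1/4}$ and $n$ large. Since $\mathcal Q\ge0$,
$$\int\psi_0^2T_{kk}\,d\lambda\gtrsim-\hbar^{-1/2}\ell^{-1}.$$
Prop. 2.5(3) gives the result. $\Box$

**Proof of Theorem 1.2.** Suppose that $\int_\gamma R_{kk}\gtrsim-L_1^{-1}$, where $L_1=\hbar^{-N}$ and $N\ge1$. By (1.3) this holds for $N=1$. By Lemma 2.2, the length $L=\hbar^{1/8}L_1$ is flat.

For the corresponding lightcones, (1.3) gives $\mathcal R\gtrsim-\hbar$. We start from $\ell=\min(L,\hbar^{-1})$ and apply Prop. 6.1 repeatedly, replacing $\ell$ by $\min(L,\hbar^{-1/2}\ell)$. After finitely many steps $\ell=L$, and one more application gives $\mathcal R(0)\gtrsim-\hbar^{1/2}L^{-1}$.

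The part of $\gamma$ with $|u|\ge L/2$ contributes $\lesssim\hbar/L$ to $\int_\gamma R_{kk}$. Hence
$$\int_\gamma R_{kk}\gtrsim-\hbar^{3/8}L_1^{-1}.$$
So $N$ may be replaced by $N+\frac38$, and the supposition holds for every $N$.

Since $\int_\gamma R_{kk}\le0$, we conclude that $\int_\gamma R_{kk}=O(\hbar^\infty)$. The first estimate of the theorem follows from (1.3), and the second from Lemma 2.2. $\Box$

### 6.2. Test fields

**Proof of Theorem 1.3.** We regard the given $(M,g,\omega,\gamma)$ as a constant family, with $\hbar$ an auxiliary parameter. By Lemma 2.2, $\mathsf R=0$, so $L=\hbar^{-1}$ is flat. Since $\mathcal R\ge0$, Lemma 2.4, Prop. 2.5(1)–(2) and Lemma 2.6 apply with $\ell=L$, up to a slow factor. In particular (3.1) holds.

We claim that all geometric jets of positive weight and dimension at most $2$ are $\lesssim(\varrho/\ell)^{1/4}$ in boosted coordinates. These jets are $\partial_\lambda\mu$, $\partial_\lambda^2\mu$, $\partial_\lambda\partial_y\mu$ and $\partial_\lambda\beta$. The first three are covered by (3.1).

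By (2.1) and (3.1), $R_{\lambda\lambda}\lesssim(\varrho/\ell)^{1/2}$. Apply the null convergence condition to the null vectors $\partial_\lambda+te+\frac12t^2\partial_\nu$, with $e$ a unit vector tangent to the cut, and optimize in $t$. This gives $|R_{\lambda A}|\lesssim(\varrho/\ell)^{1/4}$. The first line of (3.2), with $b=0$, then bounds $\partial_\lambda\beta$ and proves the claim.

Now repeat the proof of Prop. 4.2 with $y_0=0$, $\varepsilon=\hbar^{1/10}$ and $n\ge3$. The error terms are of three types.

- The last term of (4.3) is $\lesssim\varepsilon^{-2}\ell^{-1}$. The error terms involving $[w]$ are $\lesssim\ell^{-1/2}$, since each contains a factor $\partial_\lambda\mu$ or a derivative of $\psi_0$.
- The terms of (4.4) with $d_i\ge5$, and the remainders, are $\lesssim\varepsilon$.
- The terms of (4.4) with $d_i\le4$, and $\Theta_{kk}$, reduce by the proof of Lemma 3.1 to terms with a derivative on $\psi_0$ and monomials with two factors of positive weight. One of these two factors has dimension at most $2$. By the claim, these terms contribute $\lesssim\varepsilon^{-2}\ell^{-1/4}\lesssim\hbar^{1/20}$.

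Therefore
$$0\le\mathcal Q(0)=\int_\gamma\psi_0^2\,T_{kk}\,du+o(1).$$
Letting $\hbar\to0$ proves the theorem. $\Box$
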